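\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{result}{Result}
\newtheorem*{lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cX}{\mathcal X}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cA}{\mathcal A}

\begin{document}
\title{\textbf{Externally driven systems: Exact thermodynamics of the reduced dynamics}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Thermodynamics of a driven system has been traced to the time evolution that reduces a detailed (\textit{MESO}) description to a coarser (\textit{meso}) one. This proposal and its rigorous versions concern the limit of infinitely fast reduction. We show, in finite dimensions, that no limit is needed. For a small fixed relaxation time, the exact reduced dynamics is generated by a convex potential with Onsager--Casimir symmetry, a corrected free energy, and the unchanged external forces. For Cattaneo-type models with nonlinear dissipation we prove more: the least Onsager--Machlup action needed to transport a given amount in a given time is exactly the same on the two levels. The first correction to the fundamental thermodynamic relation is given explicitly.
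\end{abstract}

\section{Introduction}

A fluid layer heated from below can be modeled with the Fourier and Navier--Stokes laws. It can also be modeled in more detail, with fluxes that are independent variables relaxing in a short time $\eps$. Driven systems of this kind generally have no potential governing their solutions \cite{CH}. Nevertheless, the fluxes of the first model are derivatives of a potential. Grmela \cite{G} explained this by splitting the detailed (\textit{MESO}) dynamics into a reducing part, to which the potential belongs, and a reduced (\textit{meso}) part.

In \cite{G} the splitting is carried out on one example, with the slow variables frozen during the relaxation. Its general form is left open. The program was continued in \cite{GKP}. For gradient systems, reduced dissipation potentials are now obtained rigorously by convergence of the energy--dissipation principle \cite{LMPR,FM}. Closest to \cite{G} is the work of Mielke \cite{Mi}, who obtains them from saddle points describing driven steady states of the fast variables. Small-mass limits of action functionals and quasipotentials are established in \cite{CF,CS}. These reductions are all made in the limit $\eps\to0$. For $\eps>0$ the limiting relation fails already at first order (Section \ref{mot}), and Section 4.1.2 of \cite{G} voices the suspicion that higher Chapman--Enskog approximations lose the thermodynamic structure.

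Geometric tools for fixed $\eps$ do exist. Fridman \cite{Fr} decomposed the Hamiltonian system of a singularly perturbed control problem exactly into slow and fast parts. Wiggins \cite{Wi} constructed a local symplectic center manifold of the Freidlin--Wentzell system over a normally hyperbolic manifold. Mou, Qi, Shen and Yi \cite{MQSY} constructed regular quasipotentials near such manifolds when they are attracting. Symplectic slow manifolds are also familiar in mechanics \cite{Mac}. We borrow from this circle of ideas the reduction of the Hamiltonian system in place of the evolution equation. As far as we know, it has not been shown to preserve the thermodynamic structure or the least action of a driven system.

Our objective is to prove both. Result \ref{R1} says that free energy, external forces, convexity and time-reversal symmetry all pass to the \textit{meso} level without error. The mere existence of a gradient form would be a weak statement, since a strict Lyapunov function already provides one away from rest points \cite{BCF}. Result \ref{R2} shows that our reduced potential carries exact information about the \textit{MESO} level. It reproduces the least action of closed paths of every duration.

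\section{Driven Models on Two Levels}\label{two}

We first say what is to be preserved. Let $x\in\R^d$ be the state and $\vartheta$ the diagonal matrix of the parities $\pm1$ of its components under time reversal. The thermodynamic force is
\[
\cX(x)=F-\Phi_x(x),\qquad \vartheta F=F,\qquad \Phi(\vartheta x)=\Phi(x),
\]
where $F$ is a constant external force and $\Phi$ a free energy. Subscripts that are variables denote derivatives. By a \textit{thermodynamic structure} we mean a pair $(H,\cX)$ in which $H(x,p)$ is convex in $p$ and
\begin{equation}\label{str}
H(x,\cX(x))=0,\qquad H\circ I=H,\qquad I(x,p)=(\vartheta x,-\vartheta p).
\end{equation}
It generates the time evolution
\begin{equation}\label{evo}
\dot x=H_p(x,\cX(x))
\end{equation}
and the Onsager--Machlup Lagrangian
\[
\cL(x,v)=\sup_p\big[(p-\cX(x))\cdot v-H(x,p)\big]\ge0,
\]
which vanishes precisely on solutions of (\ref{evo}). The substitution $p\to-\vartheta p$ gives local detailed balance,
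\begin{equation}\label{ldb}
\cL(\vartheta x,-\vartheta v)-\cL(x,v)=2\cX(x)\cdot v .
\end{equation}
In particular the entropy production $\cX\cdot\dot x$ is nonnegative on solutions. This way of encoding thermodynamics comes from fluctuation theory \cite{MPR,KLMP,MN}.

We call solutions of $\dot x=H_p$, $\dot p=-H_x$ \textit{extremals}. Along them
\begin{equation}\label{act}
\cL\,dt=(p-\cX)\cdot dx-H\,dt .
\end{equation}
The graph $p=\cX(x)$ is made of extremals, and the motion on it is (\ref{evo}).

A driven GENERIC equation $\dot x=W+\Xi_p(x,\cX)$ is of this type, with $H=p\cdot W+\Xi(x,p)-\Xi(x,\cX)$. Here the reversible field satisfies $W(\vartheta x)=-\vartheta W(x)$ and $\cX\cdot W=0$, and the dissipation potential $\Xi$ is convex, even in $p$, and $\vartheta$-invariant.

Conversely, if $\vartheta=1$ then $\Xi=H-H(\cdot,0)$ is an even convex dissipation potential and (\ref{evo}) reads $\dot x=\Xi_p(x,\cX)$. For general $\vartheta$, integration by parts in $s$ turns (\ref{evo}) into
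\begin{equation}\label{gen}
\dot x=W_H+M_H\cX,\quad W_H=\frac12\int_{-1}^1H_p(x,s\cX)\,ds,\quad
M_H=\int_{-1}^1\frac{1+s}2H_{pp}(x,s\cX)\,ds .
\end{equation}
By (\ref{str}), $W_H$ is reversible and $H(x,\pm\cX)=0$, so that $\cX\cdot W_H=0$. The matrix $M_H$ is symmetric and nonnegative. As in \cite{G}, we do not require a Jacobi identity.

On the \textit{MESO} level the state is $x=(w,z)$, with $w\in\R^n$ slow and $z$ fast. The free energy is $\Phi(w)+\eps e(w,z)$, and $F$ acts on $w$ only. We write
\[
p=(P,\eps\zeta),\qquad X(w)=F-\Phi_w(w),\qquad \cX=(X-\eps e_w,\,-\eps e_z),
\]
and assume that $H(w,z,P,\zeta,\eps)$ is smooth up to $\eps=0$. The extremals solve
\begin{equation}\label{ham}
\dot w=H_P,\qquad \dot P=-H_w,\qquad \eps\dot z=H_\zeta,\qquad \eps\dot\zeta=-H_z .
\end{equation}

The components of $w$ are time-integrated fluxes. The usual \textit{meso} variables are $y=y_0+\Gamma w$, where $\Gamma$ is for instance a stoichiometric matrix, and the data depend on $w$ through $y$. The work $F\cdot w$ need not be a function of $y$, and this is how the system is driven. We assume that all data are invariant under a closed group $\cG$ of translations of $w$, with $\vartheta\cG=\cG$ and $\R^n/\cG$ compact, and we call invariant functions \textit{periodic}. Typically $\cG$ is the sum of $\ker\Gamma$ and a lattice. A bounded region of a nonperiodic model can be treated by changing the data outside it, as in Section \ref{RB}.

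\section{Reducing Dynamics and Its Exact Thermodynamics}

\subsection{Motivating example}\label{mot}

We take the Cattaneo-type extension of \cite[Section 3.5.1]{G} and add an external force and a reversible motion of the slow variables:
\begin{equation}\label{cat}
\dot w=W(w)+u,\qquad \eps\dot u=X(w)-\Theta_u(w,u).
\end{equation}
The fast variable $z=u$ is a flux. It has parity $-\vartheta$, and $e=|u|^2/2$. We assume $W(\vartheta w)=-\vartheta W(w)$ and $X\cdot W=0$. The potential $\Theta$ is smooth and even in $u$, and
\begin{equation}\label{grow}
\Theta(w,0)=0,\quad \Theta(\vartheta w,\vartheta u)=\Theta(w,u),\quad c\le\Theta_{uu}\le C,\quad|\Theta_w|\le C(1+|u|^2).
\end{equation}
Throughout, $c$ and $C$ are positive constants that may change from line to line. Let $\Xi(w,P)$ be the Legendre transform of $\Theta$. We often omit the argument $w$.

With $w$ frozen, $u$ relaxes to the minimum of the potential used in \cite{G},
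\[
\Psi(u;X)=\Theta(u)-X\cdot u .
\]
The minimum is at $J(w)=\Xi_P(w,X(w))$, and $\partial J/\partial F$ is symmetric.

For $\eps>0$ the slow manifold $u=u_{cl}(w)$ satisfies $\Theta_u(u_{cl})=X-\eps Du_{cl}(W+u_{cl})$, where $D$ is the Jacobian in $w$. Hence
\[
u_{cl}=J-\eps\,\Xi_{PP}(X)\,DJ\,(W+J)+O(\eps^2).
\]
For $W=0$ and $\Xi=\frac12P\cdot\Lambda P$ with constant $\Lambda$, this gives
\[
\partial u_{cl}/\partial F=\Lambda+\eps\Lambda^2\Phi_{ww}\Lambda+O(\eps^2).
\]
The first-order term is not symmetric unless $\Lambda$ commutes with $\Phi_{ww}$. The exact flux is therefore, in general, not the derivative of any potential with respect to the imposed force.

The remedy is visible in the thermodynamic structure of (\ref{cat}). With $a=-\zeta$ it is
\begin{equation}\label{Hcat}
H=P\cdot W+\Psi(a;X)-\Psi(u;P),
\end{equation}
which contains two copies of $\Psi$. The extremals satisfy
\begin{equation}\label{dbl}
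\begin{aligned}
\dot w&=W+u, &\qquad \dot P&=-DW^TP+DX^Ta+\Theta_w(u)-\Theta_w(a),\\
\eps\dot u&=X-\Theta_u(a), & \eps\dot a&=P-\Theta_u(u).
\end{aligned}
\end{equation}
With $(w,P)$ frozen, the second line has the single rest point
\[
u=U(w,P):=\Xi_P(w,P),\qquad a=J(w).
\]
The squares of its eigenvalues are the eigenvalues of $\Theta_{uu}(J)\Theta_{uu}(U)$. They are positive, so the rest point is hyperbolic for every $P$. The value of $H$ there is
\begin{equation}\label{h0}
h_0(w,P)=P\cdot W+\Xi(w,P)-\Xi(w,X),
\end{equation}
which is the structure of the limit dynamics.

Time reversal does not preserve the slow manifold of (\ref{cat}), because it turns attraction into repulsion. It does preserve the slow manifold of (\ref{dbl}). We shall therefore carry out the reduction there.

\subsection{General formulation}\label{gf}

We return to (\ref{ham}). Fix $K>\max|X|$ and assume the following for $\eps=0$ and $|P|\le K+4$.
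\begin{itemize}
\item[(A1)] The system $z'=H_\zeta$, $\zeta'=-H_z$ has a hyperbolic rest point $(z_0,\zeta_0)(w,P)$. It is smooth and periodic, and its graph is invariant under $I$.
\item[(A2)] At $P=X(w)$ we have $\zeta_0=-e_z(w,z_0)$, and $z_0$ is a linearly stable rest point of $z'=H_\zeta(w,z,X,-e_z(w,z),0)$.
\item[(A3)] The value $h_0(w,P)$ of $H$ at the rest point has a positive definite Hessian in $P$.
\end{itemize}
We have just seen that (\ref{cat}) satisfies (A1) and (A3) for every $K$. It satisfies (A2) because $\Theta_{uu}>0$. Further examples are in Section \ref{more}.

\begin{result}\label{R1}
Assume (A1)--(A3) and fix $k\ge3$. For all sufficiently small $\eps>0$ there is a periodic $C^k$ thermodynamic structure $(h,X_\eps)$ on $\{(w,P):|P|\le K\}$ with
\[
X_\eps=F-\nabla\Phi_\eps,\qquad h_{PP}>0,\qquad \|h-h_0\|_{C^k}+\|\Phi_\eps-\Phi\|_{C^k}=O(\eps).
\]
There is also an embedding $\iota$ of this set into the MESO space of pairs $(x,p)$, commuting with $I$ and $\cG$, with the following properties.
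\begin{itemize}
\item[(i)] $H\circ\iota=h$, and $\iota^*\big((p-\cX)\cdot dx\big)=(P-X_\eps)\cdot dw+d\chi$, where $\chi$ is periodic and vanishes on $P=X_\eps(w)$.
\item[(ii)] $\iota$ maps extremals of $h$ to extremals of $H$.
\item[(iii)] The MESO evolution has an attracting invariant manifold $z=z_{cl}(w)$. The motion on it is exactly
\begin{equation}\label{red}
\dot w=h_P(w,X_\eps(w))
\end{equation}
after a change of variables $\sigma=\mathrm{id}+O(\eps)$ that commutes with $\cG$. If all slow variables are even, then $\sigma=\mathrm{id}$.
\item[(iv)] There is $\delta>0$, independent of $\eps$, such that every extremal of $H$ with $|P|\le K-1$ and $|(z,\zeta)-(z_0,\zeta_0)|\le\delta$ for all $t\in\R$ is the image of an extremal of $h$.
\end{itemize}
The construction is $C^k$ jointly in $\eps$ and in any parameters, ranging over a compact set, on which the data depend smoothly.
\end{result}

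The function $h$ is the exact fundamental thermodynamic relation of the \textit{meso} level. If all slow variables are even, the exact flux is the derivative of the even convex dissipation potential $h-h(\cdot,0)$, evaluated at the force $X_\eps$. In general the reduced dynamics has the form (\ref{gen}) with $M_h>0$.

We use the following form of Fenichel's theorem (\cite[Theorem 9.1]{Fe}; see also \cite{Sa}).

\medskip\noindent\textit{Let $\dot s=f(s,v,\eps)$, $\eps\dot v=g(s,v,\eps)$ be smooth. Let $s$ range over a torus, or over the product of a torus and a closed ball, with $f=0$ near the boundary. Suppose that $g(s,v_0(s),0)=0$ with $v_0$ smooth, and that $g_v$ is hyperbolic there. For any finite order of smoothness there are $\delta,\eps_0>0$ and a function $v_\eps(s)$, of that smoothness in $(s,\eps)$ for $0\le\eps\le\eps_0$ and equal to $v_0$ at $\eps=0$, whose graph is invariant. The graph contains every trajectory satisfying $|v-v_0(s)|\le\delta$ for all $t\in\R$. It is attracting if $g_v$ is stable.}

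\medskip
Parameters are included by adjoining them to $s$. Each step below loses a fixed number of derivatives, so we begin with enough of them to end with $C^k$. All $O(\eps)$ estimates include these derivatives.

\begin{proof}
\textit{Step 1: a symmetric slow manifold.} Multiply the first two right-hand sides of (\ref{ham}) by a smooth function of $|P|$ that equals $1$ for $|P|\le K+2$ and $0$ for $|P|\ge K+3$. Since $\cG$ contains a lattice of full rank, Fenichel's theorem applies with $s=(w,P)$ and $v=(z,\zeta)$. It gives a graph $\cN$ over $(w,P)$ at distance $O(\eps)$ from $(z_0,\zeta_0)$.

This graph is exactly the union of the complete trajectories that stay $\delta$-close to $(z_0,\zeta_0)$. The map $I$ preserves $H$ and changes the sign of $p\cdot dx$, so it reverses the Hamiltonian vector field. It also reverses the modified field. Hence $I$ maps such trajectories to such trajectories, and so does $\cG$. Thus $\cN$ is invariant under $I$ and $\cG$. Over $|P|\le K+2$ the unmodified field is tangent to $\cN$.

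\medskip
\textit{Step 2: canonical coordinates that respect time reversal.} Use $(w,P)$ as coordinates on $\cN$. There
\[
p\cdot dx=P\cdot dw+\eps\beta+\eps\,d(z\cdot\zeta),\qquad \beta=-z\cdot d\zeta .
\]
We apply Moser's deformation method \cite{Mo} to the forms $\lambda_\tau=P\cdot dw+\tau\eps\beta$, $0\le\tau\le1$. For small $\eps$ each $d\lambda_\tau$ is nondegenerate. Define the vector field $V_\tau$ by
\begin{equation}\label{moser}
d\lambda_\tau(V_\tau,\cdot)=-\eps\beta .
\end{equation}
It is periodic and of size $O(\eps)$. Both $d\lambda_\tau$ and $\beta$ change sign under $I$, so $V_\tau$ is $I$-invariant. Its flow $\psi_\tau$ is defined on $|P|\le K+1$ and commutes with $I$ and $\cG$. Cartan's formula gives
\[
\frac{d}{d\tau}\psi_\tau^*\lambda_\tau
=\psi_\tau^*\big(\eps\beta+d\lambda_\tau(V_\tau,\cdot)+d(\lambda_\tau(V_\tau))\big)
=d\,\psi_\tau^*(\lambda_\tau(V_\tau)).
\]
Let $\iota_1$ be $\psi_1$ regarded as a map into $\cN$, and put $h_1=H\circ\iota_1$. Then
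\begin{equation}\label{exact}
\iota_1^*(p\cdot dx)=P\cdot dw+d\chi_1
\end{equation}
with $\chi_1$ periodic. Moreover $h_1\circ I=h_1$ and $h_1=h_0+O(\eps)$.

A Hamiltonian field tangent to a symplectic submanifold is the Hamiltonian field of the restricted function. By (\ref{exact}), $\iota_1$ therefore maps extremals of $h_1$ to extremals of $H$.

\medskip
\textit{Step 3: the reduced force.} By (A2), Fenichel's theorem applies also to the \textit{MESO} evolution (\ref{evo}). It gives an attracting invariant graph $z_{cl}(w)=z_0(w,X(w))+O(\eps)$, which is periodic by the argument of Step 1. Lift this graph by setting $p=\cX$. The lift consists of complete extremals with $|P|<K$ that stay within $O(\eps)$ of $(z_0,\zeta_0)$. Hence it lies in $\cN$.

Since $\psi_1$ is $C^1$-close to the identity, the preimage of the lift under $\iota_1$ is a graph $P=X_+(w)=X(w)+O(\eps)$. On it $h_1=0$, by (\ref{str}). Let $\sigma(w)$ be the slow coordinate of $\iota_1(w,X_+(w))$. Then $\sigma-\mathrm{id}$ is periodic and $O(\eps)$. Restricting (\ref{exact}) to the graph, where $p=\cX$, we get
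\[
X_+\cdot dw=F\cdot d\sigma-d(\Phi+\eps e+\chi_1),
\]
the last three functions being evaluated at corresponding points of the graph and its image. Since $F\cdot(\sigma-\mathrm{id})$ is periodic, $X_+=F-\nabla\Phi_+$ with a periodic function $\Phi_+=\Phi+O(\eps)$. The external force is thus unchanged.

\medskip
\textit{Step 4: parity of the free energy.} Split $\Phi_+=\Phi_\eps+\Phi_o$ into its even and odd parts under $\vartheta$. Since $\Phi$ is even, $\Phi_o=O(\eps)$. The shift $(w,P)\mapsto(w,P-\nabla\Phi_o)$ commutes with $I$, because $\nabla\Phi_o(\vartheta w)=-\vartheta\nabla\Phi_o(w)$. It changes $P\cdot dw$ by the differential of a periodic function, and it maps the graph of $X_\eps=F-\nabla\Phi_\eps$ to that of $X_+$. Let $\iota$ be this shift followed by $\iota_1$, and put $h=H\circ\iota$.

If all slow variables are even, we further precompose with
\[
(w,P)\mapsto\big(\sigma^{-1}(w),\,D\sigma(\sigma^{-1}(w))^TP\big).
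\]
This map preserves $P\cdot dw$ and commutes with $I(w,P)=(w,-P)$. It replaces $\sigma$ by the identity. It replaces $\Phi_\eps$ by the periodic function $\Phi_\eps\circ\sigma^{-1}-F\cdot(\sigma^{-1}-\mathrm{id})$.

\medskip
\textit{Step 5: conclusion.} We have $h\circ I=h$, $h(w,X_\eps)=0$ and $h=h_0+O(\eps)$. By (A3) and compactness, $h_{PP}>0$. So $(h,X_\eps)$ is a thermodynamic structure, and (ii) holds by Step 2.

Both $\iota^*(\cX\cdot dx)$ and $X_\eps\cdot dw$ differ from $F\cdot dw$ by differentials of periodic functions. Together with (\ref{exact}), this gives the identity in (i). On the connected graph $P=X_\eps$ the forms $\iota^*((p-\cX)\cdot dx)$ and $(P-X_\eps)\cdot dw$ both vanish. So $\chi$ is constant there, and we take the constant to be zero.

Restricting (ii) to this graph gives (iii). Finally, an extremal as in (iv) solves the modified system of Step 1 and so lies in $\cN$. All our changes of coordinates are $O(\eps)$-close to the identity, so it lies in the image of $\iota$.
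\end{proof}

\subsection{Least action on the two levels}\label{least}

Result \ref{R1} concerns paths near the slow manifold. A path that leaves it could, in principle, be cheaper than all of these. We now exclude this for the model (\ref{cat}), (\ref{grow}).

Its Lagrangian, computed from (\ref{Hcat}), is
\begin{equation}\label{Lcat}
\cL=\Theta(u)+\Xi(Z)-Z\cdot u,\qquad u=\dot w-W(w),\qquad Z=X(w)-\eps\dot u .
\end{equation}
For $T>0$ and $q\in\cG$, call a path \textit{closed of type} $(T,q)$ if $w(t+T)=w(t)+q$ for all $t$. It transports the amount $q$ in each period. Let $\cA_{MESO}(T,q)$ be the infimum of $\int_0^T\cL\,dt$ over all such paths in $H^2_{loc}$.

On the \textit{meso} level we first extend $h$ to all $P$. Apply Result \ref{R1} with $K+1$ in place of $K$, and replace $h$ by $h_0+\rho(|P|)(h-h_0)$. Here $\rho$ is smooth, equals $1$ on $[0,K]$ and vanishes beyond $K+1$. For small $\eps$ this is a thermodynamic structure with
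\begin{equation}\label{ton}
\|h-h_0\|_{C^2}\le1,\qquad c\le h_{PP}\le C,
\end{equation}
where $c,C$ do not depend on $K$. Let $\cA_{meso}(T,q)$ be the infimum of its action over closed paths of type $(T,q)$ in $H^1_{loc}$.

\begin{result}\label{R2}
For any $E$ and $j_0>0$ there are $K$ and $\eps_0>0$ such that the following holds for $0<\eps\le\eps_0$.
\begin{itemize}
\item[(i)] Every extremal of $H$ with $H\le E$ and with $(u,a,P)$ bounded on $\R$ is the image under $\iota$ of an extremal of $h$.
\item[(ii)] For all $T>0$ and all $q\in\cG$ with $|q|\le j_0T$,
\[
\cA_{MESO}(T,q)=\cA_{meso}(T,q).
\]
\end{itemize}
\end{result}

The threshold $\eps_0$ does not depend on $T$. The main point of the proof is that the value of $H$ alone controls a bounded extremal, uniformly in $\eps$.

\begin{lemma}
There is $\eps_1>0$ such that for every $E$ there is $R$ with the following property. If $0<\eps\le\eps_1$, every solution of (\ref{dbl}) with $H\le E$ and with $(u,a,P)$ bounded on $\R$ satisfies, for all $t$,
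\[
|u|+|a|+|P|\le R,\qquad |u-U(w,P)|+|a-J(w)|\le R\eps .
\]
\end{lemma}

\begin{proof}
We use one elementary fact twice. Let $m$ be bounded on $\R$, let $S\ge0$, and let $A>0$ be a constant. Suppose that
\begin{equation}\label{ric}
\eps\dot m\le A-cS,\qquad |m|\le C(A+S).
\end{equation}
Then $\eps\dot m\le C'A-c'|m|$, with $c',C'$ depending only on $c,C$. If $m>C'A/c'$ at some time, $m$ is unbounded in the past. If $m<-C'A/c'$ at some time, it is unbounded in the future. So $|m|\le C'A/c'$. Integrating (\ref{ric}), we see that \textit{the mean of $S$ over any interval of length $\eps$ is at most $C''A$.}

First take $m=a\cdot(W+u)$. By (\ref{dbl}),
\[
\eps\dot m=(P-\Theta_u(u))\cdot(W+u)+a\cdot(X-\Theta_u(a))+\eps\,a\cdot DW(W+u).
\]
By (\ref{Hcat}), $P\cdot(W+u)=H-\Theta(a)+X\cdot a+\Theta(u)$. This eliminates $P$ and gives
\begin{equation}\label{vir}
\eps\dot m=H-Q,
\end{equation}
where
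\[
Q=\Theta(a)+a\cdot\Theta_u(a)-2X\cdot a+\big[u\cdot\Theta_u(u)-\Theta(u)\big]+\Theta_u(u)\cdot W-\eps\,a\cdot DW(W+u).
\]
Put $S=|u|^2+|a|^2$. By (\ref{grow}) we have $\Theta(a)\ge0$, $a\cdot\Theta_u(a)\ge c|a|^2$ and $|\Theta_u(u)|\le C|u|$, and the bracket is at least $c|u|^2/2$. Hence, for small $\eps$,
\begin{equation}\label{Q}
cS-C\le Q\le C(1+S).
\end{equation}
So (\ref{ric}) holds with a constant $A\ge1$ depending only on $E$ and the data. From here on, constants may depend on $E$.

Take any interval of length $\eps$ and rescale it to $[0,1]$. A prime denotes the derivative in the new time. We have shown that $u$ and $a$ are bounded in $L^2(0,1)$. Then so is $u'=X-\Theta_u(a)$, and therefore $\sup|u|\le C$.

Integrate $a'=P-\Theta_u(u)$ against a fixed test function $\varphi$ with $\int\varphi=1$. This gives $|\int\varphi P|\le C$. The equation for $P$ shows that its oscillation on the interval is at most $\eps\|DW\|_\infty\sup|P|+C\eps$. For $\eps$ below a threshold independent of $E$, it follows that $\sup|P|\le C$. Then $a'$ is bounded, and $\sup|a|\le C$. This proves the first estimate. In particular $\dot w$ and $\dot P$ are bounded.

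Now put $\tilde u=u-U(w,P)$ and $\tilde a=a-J(w)$. Since $\Theta_u(U)=P$ and $\Theta_u(J)=X$,
\begin{equation}\label{dev}
\eps\dot{\tilde u}=-[\Theta_u(a)-\Theta_u(J)]+O(\eps),\qquad
\eps\dot{\tilde a}=-[\Theta_u(u)-\Theta_u(U)]+O(\eps).
\end{equation}
Take $m=\tilde u\cdot\tilde a$ and $S=|\tilde u|^2+|\tilde a|^2$. Uniform convexity and Young's inequality give $\eps\dot m\le C\eps^2-cS$, and $|m|\le S$. By the elementary fact, $(\tilde u,\tilde a)$ is $O(\eps)$ in $L^2$ of each rescaled interval. By (\ref{dev}) so is its derivative. The second estimate follows.
\end{proof}

\begin{proof}[Proof of Result \ref{R2}]
\textit{Step 1: MESO minimizers.} On a closed path $\int_0^TZ\cdot u\,dt=F\cdot q$, because $X\cdot W=0$ and $\Phi$, $|u|^2$ are periodic. So we have to minimize
\[
\mathcal D[w]=\int_0^T\big[\Theta(w,u)+\Xi(w,Z)\big]\,dt\ \ge\ c\int_0^T(|u|^2+|Z|^2)\,dt .
\]
After translations by elements of $\cG$, a minimizing sequence is bounded in $H^2(0,T)$. A subsequence converges weakly in $H^2$ and strongly in $C^1$. The integrand is convex in $\dot u$, so the limit is a minimizer.

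For the minimizer put $a=\Xi_P(w,Z)$, so that $\eps\dot u=X-\Theta_u(a)$. Define the distribution $P=\Theta_u(u)+\eps\dot a$. The bounds (\ref{grow}) allow differentiation under the integral. Using $\Xi_w(Z)=-\Theta_w(a)$, the variation in a smooth $T$-periodic direction $\varphi$ gives
\[
\int_0^T\Big[P\cdot(\dot\varphi-DW\varphi)+\big(\Theta_w(u)-\Theta_w(a)+DX^Ta\big)\cdot\varphi\Big]dt=0 .
\]
This is the equation for $P$ in (\ref{dbl}). Its right-hand side lies in $H^{-1}$, so $P\in L^2$. The right-hand side then lies in $L^1$, so $P$ is continuous. The minimizer is therefore a smooth solution of (\ref{dbl}) with $T$-periodic $(u,a,P)$.

Comparison with the path $w=qt/T$ gives $\mathcal D\le C(j_0)T$. Since $|a|\le C|Z|$, the mean of $|u|^2+|a|^2$ over a period is at most $C(j_0)$. Averaging (\ref{vir}) over a period and using (\ref{Q}), we find $H\le E_0(j_0)$. Let $R$ be the constant of the Lemma for $\max(E,E_0)$.

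\medskip
\textit{Step 2: meso minimizers.} The \textit{meso} Lagrangian is $h^*(w,\dot w)-X_\eps\cdot\dot w$, where $h^*$ is the Legendre transform of $h$. The second term integrates to $-F\cdot q$. By (\ref{ton}),
\[
c|v|^2-C\le h^*(w,v)\le C(1+|v|^2).
\]
Tonelli's theorem gives a minimizer, and it is a closed extremal of $h$. Comparison with $w=qt/T$ shows that $|\dot w|\le C(j_0)$ at some instant. At that instant $P$ and $h$ are bounded. Since $h$ is conserved and coercive in $P$, we get $|P|\le R'$ for all $t$. The constant $R'$ depends on $j_0$ but not on $K$, $T$ or $\eps$.

\medskip
\textit{Step 3: comparison.} Choose $K>\max(R,R',\max|X|)+1$. Then choose $\eps_0\le\eps_1$ so that Result \ref{R1} and (\ref{ton}) hold and $R\eps_0\le\delta$. Statement (i) follows from the Lemma and Result \ref{R1}(iv).

In particular a \textit{MESO} minimizer is the image of an extremal of $h$. This extremal is closed of the same type $(T,q)$, since $\iota$ is injective and commutes with $\cG$. By (\ref{act}) and Result \ref{R1}(i) the two actions differ by the integral of $d\chi$, which vanishes on a closed path. Hence $\cA_{meso}\le\cA_{MESO}$.

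Conversely, a \textit{meso} minimizer stays in $|P|\le K$. Its image under $\iota$ is a closed \textit{MESO} extremal of the same type and the same action. Hence $\cA_{MESO}\le\cA_{meso}$.
\end{proof}

\textit{Comment 1.} For quadratic $\Theta$, (\ref{Lcat}) is, up to a constant factor, the Freidlin--Wentzell Lagrangian of a driven underdamped Langevin equation with mass $\eps$. Long-time limits of $\cA(T,q)/T$ are the variational expressions for the cost of a fluctuation of the mean current. Result \ref{R2} says that, on any bounded range of currents, an inertia-free model reproduces them without error at small nonzero mass. By (\ref{ldb}), both levels obey the fluctuation relation $\cA(T,-\vartheta q)-\cA(T,q)=2F\cdot q$.

\medskip
\textit{Comment 2.} Take $E\ge0$ and consider a bounded extremal with $H=0$ that tends to the lifted slow manifold as $t\to\pm\infty$. An activation path between two steady states is an example. By (i) it comes from an extremal of $h$. The function $\chi$ tends to zero at both ends, so the two actions are equal.

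\section{Examples}

\subsection{Cattaneo $\rightarrow$ Fourier at finite relaxation time}

The proof of Result \ref{R1} gives explicit formulas for (\ref{cat}). On $\cN$ we have $u=U+O(\eps)$ and $a=J+O(\eps)$. Since $H$ is stationary in $(u,a)$ at $(U,J)$, its restriction to $\cN$ is $h_0+O(\eps^2)$. Moreover $\beta=u\cdot da=(DJ^TU)\cdot dw+O(\eps)$. Solving (\ref{moser}), we get
\[
\psi_1(w,P)=(w,\,P-\eps DJ^TU)+O(\eps^2).
\]
Thus $\sigma=\mathrm{id}+O(\eps^2)$ and $X_+=X+\eps\nabla|J|^2/2+O(\eps^2)$. As $|J|^2$ is even, Step 4 contributes only at second order. We arrive at
\begin{equation}\label{first}
\boxed{\;h=h_0-\eps\,\Xi_P\cdot DJ\,(W+\Xi_P)+O(\eps^2),\qquad \Phi_\eps=\Phi-\frac\eps2|J|^2+O(\eps^2).\;}
\end{equation}
Here $\Xi_P$ is evaluated at $(w,P)$. Inserting (\ref{first}) into (\ref{red}) returns the expansion of $W+u_{cl}$ in Section \ref{mot}.

The asymmetry found in that section is now explained: $h$ and $\Phi_\eps$ depend on $F$ through $J$. Reciprocity holds exactly for derivatives with respect to the force argument $P$. The role of such a double dependence on the driving is discussed in \cite{MN}. For undriven motion with scalar friction, a modified potential of the type (\ref{first}) is known in the theory of momentum methods \cite{KS}.

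The reducing dynamics of this model is global. The difference $\xi=u-u_{cl}(w)$ satisfies exactly
\[
\eps\dot\xi=-\Psi_u(u;X^{(CR)})-\eps Du_{cl}\,\xi,\qquad X^{(CR)}=\Theta_u(w,u_{cl}).
\]
By (\ref{grow}), $\eps\,d|\xi|^2/dt\le-c|\xi|^2$ for small $\eps$. Every solution of (\ref{cat}) therefore approaches the manifold on which (\ref{red}) holds, at a rate of order $1/\eps$.

\subsection{Other MESO models}\label{more}

\textit{General flux energy.} Let $w$ be even and $z$ odd, and let $e(w,z)$ be even and uniformly convex in $z$. The extension in \cite{G} with a nonquadratic free energy is
\[
\dot w=e_z,\qquad \eps\dot z=X-\eps e_w-\Theta_u(w,e_z).
\]
Its structure is $H=P\cdot e_z+\zeta\cdot(X-\eps e_w)+\Theta(\zeta)-\Theta(e_z)$. The fast rest point is $e_z=U$, $\zeta=-J$. The squared eigenvalues are those of the product of the positive definite matrices $\Theta_{uu}(J)$ and $e_{zz}\Theta_{uu}(U)e_{zz}$. The linearization in (A2) is $-\Theta_{uu}e_{zz}$, and $h_0$ is (\ref{h0}) with $W=0$.

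Result \ref{R1} therefore applies for every $K$. Here $\Theta$ only has to be even and superlinear with $\Theta_{uu}>0$. This includes the hyperbolic-cosine dissipation of chemical kinetics.

\medskip
\textit{Slow--fast gradient systems.} Let all variables be even, let $e(z)$ be uniformly convex, and take
\[
H=\Xi(w,P,\zeta)-\Xi(w,X,-e_z),
\]
where $\Xi$ is even and superlinear in $(P,\zeta)$ with a positive definite Hessian. Then $\zeta_0(w,P)$ minimizes $\Xi(w,P,\cdot)$, and $z_0$ solves $-e_z(z_0)=\zeta_0(w,X)$. At this point
\[
H_{\zeta\zeta}>0,\qquad H_{zz}=-e_{zz}\Xi_{\zeta\zeta}e_{zz}<0,\qquad H_{z\zeta}=0,
\]
which gives (A1). The linearization in (A2) is $-\Xi_{\zeta\zeta}e_{zz}$. Finally $h_0=\min_\zeta\Xi(w,P,\zeta)-\min_\zeta\Xi(w,X,\zeta)$, and its Hessian in $P$ is a positive definite Schur complement.

This $h_0$ is the reduced B-function of \cite{Mi}. For these systems, Result \ref{R1} continues it to an exact gradient structure for $\eps>0$.

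\subsection{Rayleigh--B\'enard convection in the Lorenz approximation}\label{RB}

Let $y=(w_1,w_2,w_3+w_4)$ and $\vartheta=\mathrm{diag}(-1,1,1,1)$. With positive constants $s,b$ and the reduced Rayleigh number $r$, take
\[
\Phi=\tfrac12\big(y_1^2+y_2^2+(y_3-s)^2\big),\qquad W=(sy_2,\,-y_1y_3,\,y_1y_2,\,0),
\]
\[
\Xi=\tfrac12\big(sP_1^2+P_2^2+\tfrac b2(P_3^2+P_4^2)\big),\qquad F=(0,0,0,-2(r+s)).
\]
Then $W$ is reversible and $X\cdot W=0$. At $\eps=0$, (\ref{cat}) becomes
\[
\dot y_1=s(y_2-y_1),\qquad \dot y_2=-y_1y_3-y_2,\qquad \dot y_3=y_1y_2-b(y_3+r),
\]
which is the Lorenz system \cite{Lo} with the third variable shifted by $r$. To obtain periodic data, cut off $W$ radially outside a large ball in $y$, cut off $\Phi$ outside a larger one, and repeat the result periodically. This keeps the parities and the identity $X\cdot W=0$. Both of our results apply to the modified model.

The steady states of $(y,u)$ do not depend on $\eps$, and they lie on the slow manifold. The convective branch $y_1=y_2=\pm\sqrt{b(r-1)}$, $y_3=-1$ thus bifurcates at $r=1$ in the exact reduced dynamics. Yet $h$ is $C^k$ in $r$ and strictly convex in $P$ across $r=1$. Section 3.5.2 of \cite{G} anticipates that the onset of convection appears as a phase transition in the fundamental relation. In this model it does not, even when the relaxation time is kept finite.

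\section{Concluding remarks}

The reducing dynamics supplies the \textit{meso} level with more than a limiting constitutive law. When it is taken together with its time reverse, it supplies an exact thermodynamic structure of the same kind as the one on the \textit{MESO} level. Since $k$ is arbitrary, the Chapman--Enskog expansion of a model satisfying (A1)--(A3) agrees to any prescribed order, after the change of variables $\sigma$, with a thermodynamically consistent model. For Cattaneo-type models the two levels also assign the same least action to every closed transport process with bounded mean current.

The results have the following limits. They are finite dimensional and do not decide the corresponding question for the Boltzmann equation. The admissible $\eps$ depends on the range of forces considered. Some such restriction is unavoidable: near an underdamped equilibrium of $\eps\ddot w+\dot w+\Phi_w=0$ with scalar $w$ there is no invariant graph. We have not proved a Jacobi identity for the reduced reversible motion. Result \ref{R2} is proved only for the class (\ref{cat}), (\ref{grow}). Finally, the pair $(h,\Phi_\eps)$ depends on the choice of canonical coordinates on $\cN$. The least actions $\cA(T,q)$ do not, and they are the quantities through which two such choices should be compared.

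\begin{thebibliography}{99}
\bibitem{CH} M.~C. Cross, P.~C. Hohenberg, Pattern formation outside of equilibrium, Rev. Mod. Phys. 65 (1993) 851.
\bibitem{G} M. Grmela, Externally driven macroscopic systems: Dynamics versus thermodynamics, arXiv (2016); J. Stat. Phys. 166 (2017) 282.
\bibitem{GKP} M. Grmela, V. Klika, M. Pavelka, Gradient and GENERIC time evolution towards reduced dynamics, arXiv:1912.07693.
\bibitem{LMPR} M. Liero, A. Mielke, M.~A. Peletier, D.~R.~M. Renger, On microscopic origins of generalized gradient structures, Discrete Contin. Dyn. Syst. S 10 (2017) 1.
\bibitem{FM} T. Frenzel, A. Mielke, From diffusion to transmission via EDP-convergence: a paradigmatic multiscale limit, arXiv:2607.11478.
\bibitem{Mi} A. Mielke, Non-equilibrium steady states as saddle points and EDP-convergence for slow-fast gradient systems, arXiv:2303.07175.
\bibitem{CF} S. Cerrai, M. Freidlin, Large deviations for the Langevin equation with strong damping, arXiv:1503.01027.
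\bibitem{CS} S. Cerrai, M. Salins, Smoluchowski--Kramers approximation and large deviations for infinite dimensional non-gradient systems with applications to the exit problem, arXiv:1403.5745.
\bibitem{Fr} E. Fridman, Exact slow--fast decomposition of the nonlinear singularly perturbed optimal control problem, Systems Control Lett. 40 (2000) 121.
\bibitem{Wi} S. Wiggins, Rare fluctuations from normally hyperbolic invariant manifolds, arXiv:2608.19814.
\bibitem{MQSY} C. Mou, W. Qi, Z. Shen, Y. Yi, Quasi-potential of stationary and quasi-stationary densities: existence, regularity, and applications, arXiv:2506.17546.
\bibitem{Mac} R.~S. MacKay, Slow manifolds, in \textit{Energy Localisation and Transfer}, World Scientific (2004).
\bibitem{BCF} T. B\'arta, R. Chill, E. Fa\v sangov\'a, Every ordinary differential equation with a strict Lyapunov function is a gradient system, Monatsh. Math. 166 (2012) 57.
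\bibitem{MPR} A. Mielke, M.~A. Peletier, D.~R.~M. Renger, On the relation between gradient flows and the large-deviation principle, with applications to Markov chains and diffusion, Potential Anal. 41 (2014) 1293.
\bibitem{KLMP} R.~C. Kraaij, A. Lazarescu, C. Maes, M.~A. Peletier, Fluctuation symmetry leads to GENERIC equations with non-quadratic dissipation, Stochastic Process. Appl. 130 (2020) 139.
\bibitem{MN} C. Maes, K. Neto\v cn\'y, Relaxation to nonequilibrium, arXiv:2603.03490.
\bibitem{Fe} N. Fenichel, Geometric singular perturbation theory for ordinary differential equations, J. Differential Equations 31 (1979) 53.
\bibitem{Sa} K. Sakamoto, Invariant manifolds in singular perturbation problems for ordinary differential equations, Proc. Roy. Soc. Edinburgh A 116 (1990) 45.
\bibitem{Mo} J. Moser, On the volume elements on a manifold, Trans. Amer. Math. Soc. 120 (1965) 286.
\bibitem{KS} N.~B. Kovachki, A.~M. Stuart, Continuous time analysis of momentum methods, J. Mach. Learn. Res. 22 (2021), no.~17.
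\bibitem{Lo} E.~N. Lorenz, Deterministic nonperiodic flow, J. Atmos. Sci. 20 (1963) 130.
\end{thebibliography}
\end{document}
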